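\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{The least multiplier in Mahler's theorem on digits of multiples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Mahler says that every irrational number $\alpha$ has a multiple $m\alpha$ whose base $g$ expansion contains a prescribed block of $k$ digits infinitely often, with $m$ bounded in terms of $g$ and $k$. Let $M(g,k)$ be the best possible bound. Berend and Boshernitzan showed in 1994 that $g^k-1\le M(g,k)<2g^{k+1}$. This paper determines $M(g,k)$ asymptotically, uniformly in both parameters and with a power saving. As $g^k\to\infty$, one has $M(g,k)\sim g^{k+1}$ if $g^k$ is composite, and $M(g,k)\sim\frac14g^{k+1}$ if $g^k$ is prime. In a fixed base, all but a bounded number of the blocks of each length require a multiplier of at least $(1-\eps)g^{k+1}$. The lower bounds come from orbits of multiplication by $g$ that pass back and forth between two rational cycles.
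\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the number of multiples of an irrational number that can all avoid the same block of digits. Fix a base $g\ge2$ and a length $k\ge1$, and put $N=g^k$. We identify a block of $k$ digits with the integer $B\in\{0,1,\dots,N-1\}$ that it represents. For irrational $\alpha$, let $m(\alpha,B)$ be the least $m\ge1$ such that $B$ occurs infinitely often in the base $g$ expansion of the fractional part of $m\alpha$. Our object is to estimate
\[
M(g,B):=\sup_{\alpha\notin\mathbb{Q}}m(\alpha,B),\qquad
M(g,k):=\max_{0\le B<N}M(g,B).
\]

There is a geometric formulation. Let $I_B$ be the open arc $(\frac BN,\frac{B+1}N)$ in $\RR/\ZZ$, and let $\Sigma_B$ be the set of points whose orbit under multiplication by $g$ never enters $I_B$. Then $M(g,B)$ is the least $M$ for which the intersection
\[
\bigcap_{m=1}^{M}\{x\in\RR/\ZZ:\ mx\in\Sigma_B\}
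\]
contains no irrational point.

\subsection{Motivation: Mahler's theorem}

In 1973 Mahler \cite{Ma} proved that $M(g,k)<g^{2k+1}$. Alon and Peres \cite{AP} gave a dynamical proof that a suitable multiplier exists. Berend and Boshernitzan \cite{BB} obtained the bounds
\begin{equation}\label{eq:BB}
g^k-1\le M(g,k)<2g^{k+1};
\end{equation}
see also the survey \cite[\S1.1]{Wa}. They showed further that if $g$ is not a prime power, then $M(g,k)\ge(1-\eps)g^{k+1}$ for large $k$. Their examples are lacunary series.

Later work has gone in other directions. Meher, Senthil Kumar and Thangadurai \cite{MST} gave a conditional quantitative version. Kra and Schmieding \cite{KS} recently studied the multiplicative largeness of the set of good multipliers, and analogues in higher dimension.

The results of \cite{BB} leave a factor of $2$ undetermined in every base. In prime bases they leave a factor of order $g$, so that even the order of magnitude of $M(g,k)$ is in question.

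\begin{prob}\label{prob}
Determine the asymptotic size of $M(g,k)$. In particular, decide whether it is of order $g^k$ or $g^{k+1}$ when $g$ is prime.
\end{prob}

We also recall an unrefereed Lean development (the \emph{normal-numbers} repository of T.~Morris), which we have not been able to check. As we remember it, it states the bound $M(g,k)<g^{k+1}$ and the bound $M(p,1)\le p^2/4+O(p)$ for primes $p$. It also states quadratic lower bounds for $M(p,1)$, with a smaller constant or under arithmetic conditions on $p$, using orbits that pass between neighboring fractions. We claim no priority for those statements or for that device, and nothing below depends on that work. The main contribution here is a set of unconditional lower bounds that match the upper bounds for all $g$ and $k$.

\subsection{Asymptotic results}

The answer to Problem \ref{prob} depends on whether $g^k$ is prime. Set
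\[
\kappa:=\begin{cases}\frac14&\text{if $k=1$ and $g$ is prime},\\ 1&\text{otherwise.}\end{cases}
\]

\begin{thm}[Size of the least multiplier]\label{thm:main}
For all $g\ge2$ and $k\ge1$ the following hold.

(1) One has $M(g,k)\le g^{k+1}-g+1$. For every prime $p$ one has $M(p,1)\le\frac14(p+1)(p+4)$.

(2) With an absolute implied constant,
\[
M(g,k)=\kappa\,g^{k+1}\bigl(1+O(g^{-k/34})\bigr).
\]
\end{thm}

For instance, $M(2,k)\sim2^{k+1}$ as $k\to\infty$. As $p\to\infty$ through primes, $M(p,2)\sim p^3$, whereas $M(p,1)\sim p^2/4$.

\subsection{Explicit results: two infinite families}

In two families, explicit constructions give better error terms. In the first, the base is fixed and the block consists of $k$ copies of the digit $g-1$.

\begin{thm}[Long blocks]\label{thm:long}
(1) For all $g\ge2$ and $k\ge1$,
\[
M(g,k)\ge g^{k+1}-2g^{(2k+7)/3}.
\]

(2) For $g\ge3$ and $\eps>0$ there is $c=c(g,\eps)>0$ such that, for all $k$,
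\[
M(g,k)\le g^{k+1}-c\,g^{(1/2-\eps)k}.
\]
\end{thm}

The second family consists of single digits in prime bases.

\begin{thm}[Single digits in a prime base]\label{thm:prime}
For primes $p$,
\[
M(p,1)=\tfrac14p^2+O(p^{5/4}).
\]
\end{thm}

\subsection{Results on exceptional blocks}

The extremal behavior is shared by nearly all blocks. Let $\ell$ be the least prime factor of $g$ if $g^k$ is composite, and let $\ell=1$ if $g^k$ is prime. Thus $\ell\le\sqrt N$ in both cases.

\begin{thm}[Exceptional blocks]\label{thm:exc}
There is an absolute constant $C$ such that, for all $g\ge 2$, $k\ge 1$ and $0<\eps<1$, at most $C\ell\eps^{-17}$ blocks $B$ of length $k$ satisfy
\[
M(g,B)<(1-\eps)\,\kappa\,g^{k+1}.
\]
\end{thm}

The bound on the number of exceptions does not grow with $k$. Exceptions do occur; see Example \ref{ex:middle}.

\subsection{Remaining questions}

Our results are asymptotic and do not give a closed formula for $M(g,k)$. For fixed $g\ge3$, Theorem \ref{thm:long} places $g^{k+1}-M(g,k)$ between $N^{1/2-o(1)}$ and $N^{2/3+o(1)}$. We do not know the true exponent, and for $g=2$ we prove only the upper estimate. The exponents $17$ and $1/34$ have not been optimized.

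\subsection{Overview}

Section \ref{sec:background} collects the results that we quote. Section \ref{sec:structure} describes the orbits that avoid a block. It proves the upper bounds of Theorem \ref{thm:main} and gives the construction behind all our lower bounds. Section \ref{sec:families} treats the two families. Section \ref{sec:applications} proves Theorem \ref{thm:exc} and deduces the asymptotic formula.

\subsection{Notation}

We write $\{x\}$ for the fractional part of $x$, and $\mathrm{e}(x)=e^{2\pi ix}$. Implied constants are absolute. For a given block $B$ and an integer $M\ge1$, put
\[
K(M):=\{x\in\RR:\ mx \bmod 1\notin I_B\ \text{ for }1\le m\le M\}.
\]
For irrational $\alpha$, we have $m(\alpha,B)>M$ if and only if $g^n\alpha\in K(M)$ for all large $n$.

\section{Approximation and distribution modulo one}\label{sec:background}

\subsection{Rational approximation}

\begin{defn}
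An \emph{approximant} of an irrational number $x$ is a reduced fraction $a/q$ with $1\le q<N$ whose \emph{error} $\delta:=|qx-a|$ is less than $1/N$.
\end{defn}

By Dirichlet's theorem there are integers $a$ and $1\le q\le N-1$ with $|qx-a|\le1/N$. The inequality is strict because $x$ is irrational, and reducing the fraction preserves it. So every irrational number has an approximant.

The next result is needed only for Theorem \ref{thm:long}(2).

\begin{prop}[Ridout]\label{prop:ridout}
Let $S$ be a finite set of primes, and let $x'$ denote the largest divisor of $x$ with no prime factor in $S$. For each $\eps>0$ there is $c>0$ such that all coprime integers $x>y\ge1$ satisfy $(x-y)\,x'y'\ge c\,x^{1-\eps}$.
\end{prop}

This is a standard form of Ridout's theorem \cite{Ri}. It is the $p$-adic Subspace Theorem \cite[Chapter 7]{BG} in two variables, applied to the forms $x-y,\ y$ at infinity and $x,\ y$ at the primes of $S$.

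\subsection{Discrepancy and primes}

The following three facts are used only in Section \ref{sec:applications}. The \emph{discrepancy} of finitely many points of $[0,1)^s$ is the supremum, over boxes $\prod[a_i,b_i)$, of the absolute difference between the volume of the box and the proportion of the points in it.

\begin{prop}\label{prop:facts}
(1) {\rm(Erd\H{o}s--Tur\'an--Koksma; \cite[Theorem 1.21]{DT})} There is $C_0\ge1$ such that, for $s\in\{1,2\}$ and every integer $H\ge1$, the discrepancy of $z_1,\dots,z_n\in[0,1)^s$ is at most
\[
C_0\Biggl(\frac1H+\sum_{0<\|h\|_\infty\le H}\frac1{\rho(h)}\Bigl|\frac1n\sum_{j=1}^n\mathrm{e}(h\cdot z_j)\Bigr|\Biggr),
\]
where $h\in\ZZ^s$ and $\rho(h)=\prod_i\max(1,|h_i|)$.

(2) {\rm(\cite{Hu})} For large $x$ and $x^{2/3}\le y\le x$, the interval $(x,x+y]$ contains $\gg y/\log x$ primes.

(3) {\rm(Schnirelmann; \cite[Chapter 7]{Na})} For $R\ge2$, the equation $p_1+p_2=p_3+p_4$ has $\ll R^3/(\log R)^4$ solutions in primes $p_i\le R$.
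\end{prop}

\section{Structure of the sets $K(M)$}\label{sec:structure}

\subsection{Orbits that avoid a block}

We first show that a point of $K(M)$ lies very close to its approximants. The argument is of the same kind as the proof of the three distance theorem.

\begin{lem}\label{lem:gap}
Let $x\in K(M)$ be irrational, with approximant $a/q$ and error $\delta$. Then
\[
(M+1-2q)\,\delta\le1-\frac qN.
\]
\end{lem}

\begin{proof}
We may assume $M\ge q$, since otherwise the left side is not positive. Replacing $x$ by $-x$ and $I_B$ by $-I_B$ if necessary, we may also assume that $y:=x-a/q>0$. Lift the arc to a real interval $(\beta,\beta+1/N)$. For $i\in\ZZ$ let
\[
A_i=\Bigl\{\frac iq+my:\ 1\le m\le M,\ ma\equiv i\pmod q\Bigr\}.
\]
Each element of $A_i$ is congruent to some $mx$ modulo $1$, so $A_i$ misses the interval. Also $A_i$ is a nonempty arithmetic progression with difference $qy=\delta<1/N$. It therefore lies wholly to the left or wholly to the right of the interval.

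The first case holds for very negative $i$, and the second for large $i$. So for some $i$ the set $A_i$ is on the left and $A_{i+1}$ is on the right. Then
\[
\frac1N\le\min A_{i+1}-\max A_i\le\Bigl(\frac{i+1}q+qy\Bigr)-\Bigl(\frac iq+(M-q+1)y\Bigr).
\]
Multiplying by $q$ gives the claim.
\end{proof}

Now let $\alpha$ be irrational, and let $L\ge2$ be an integer with $m(\alpha,B)\ge L$. Then $x_n:=g^n\alpha\in K(L-1)$ for all $n\ge n_0$, say. We choose approximants $a_n/q_n$ of $x_n$, with errors $\delta_n$, as follows. Start with any approximant of $x_{n_0}$. If $ga_n/q_n$, in lowest terms, is an approximant of $x_{n+1}$, take it as the next one. Otherwise call $n$ a \emph{jump}, and take any approximant of $x_{n+1}$.

\begin{prop}\label{prop:jumps}
The sequence so constructed has the following properties.

(1) For all $n\ge n_0$ we have $(L-2q_n)\delta_n\le1-q_n/N$.

(2) If $n$ is not a jump, then $q_{n+1}=q_n/\gcd(q_n,g)$.

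(3) There are infinitely many jumps. At each jump,
\begin{gather}
\delta_n>\frac1{gN},\qquad L<gN-(g-2)q_n,\label{eq:jump1}\\
1\le gq_{n+1}\delta_n+q_n\delta_{n+1}.\label{eq:jump2}
\end{gather}
\end{prop}

\begin{proof}
Part (1) is Lemma \ref{lem:gap}, and (2) is immediate.

The distance $|x_n-a_n/q_n|$ lies in $(0,1)$ and is multiplied by $g$ whenever $n$ is not a jump. So there are infinitely many jumps.

Let $n$ be a jump. The reduced form of $ga_n/q_n$ has denominator less than $N$ and error at most $g\delta_n$, but it is not an approximant. Hence $g\delta_n\ge1/N$, and the inequality is strict since $\delta_n$ is irrational. Part (1) now gives
\[
L-2q_n\le\frac{1-q_n/N}{\delta_n}<g(N-q_n),
\]
which proves \eqref{eq:jump1}. Finally, $a_{n+1}/q_{n+1}\ne ga_n/q_n$, so
\[
ga_nq_{n+1}-a_{n+1}q_n=gq_{n+1}(a_n-q_nx_n)+q_n(q_{n+1}x_{n+1}-a_{n+1})
\]
is a nonzero integer. This proves \eqref{eq:jump2}.
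\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By \eqref{eq:jump1}, every $L$ as above satisfies $L\le gN-(g-2)-1$. This is the first bound.

Suppose that $N=g=p$ is prime. Then $q_n$ changes only at jumps. Since $q_n$ is bounded and there are infinitely many jumps, some jump has $q':=q_{n+1}\le q:=q_n$.

If $L\le2q$, then $L<2p\le\frac14(p+1)(p+4)$. Otherwise $L-2q'\ge L-2q>0$, and \eqref{eq:jump2} together with Proposition \ref{prop:jumps}(1) gives
\[
L-2q\le q'(p-q)+q\Bigl(1-\frac{q'}p\Bigr).
\]
The right side increases with $q'$, because $p-q\ge1>q/p$. It is therefore at most $q(p-q)+q(1-q/p)\le q(p-q)+p/4$. Thus
\[
L\le q(p+2-q)+\frac p4\le\frac{(p+2)^2+p}4=\frac{(p+1)(p+4)}4.\qedhere
\]
\end{proof}

\subsection{Constructing orbits that avoid a block}

For $q\ge1$ define
\[
w_+(q):=\Bigl\{\frac{qB}N\Bigr\},\qquad w_-(q):=1-\frac qN-w_+(q).
\]
With $i=\lfloor qB/N\rfloor$ we have
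\begin{equation}\label{eq:arc}
I_B=\Bigl(\frac{i+w_+(q)}q,\ \frac{i+1-w_-(q)}q\Bigr).
\end{equation}
Call $q$ \emph{admissible} if $w_-(q)\ge0$. By \eqref{eq:arc}, this means that $I_B$ contains no multiple of $1/q$. Hence every divisor of an admissible integer is admissible. We identify the signs $\pm$ with $\pm1$.

\begin{lem}\label{lem:safe}
Let $q$ be admissible, $a\in\ZZ$ and $\sigma=\pm1$. If $0\le\sigma y\le w_\sigma(q)/(qM)$, then $a/q+y\in K(M)$.
\end{lem}

\begin{proof}
For $1\le m\le M$, the point $m(a/q+y)$ lies in $[(j-w_-(q))/q,\ (j+w_+(q))/q]$ with $j=ma$. By \eqref{eq:arc}, no such interval meets $I_B+\ZZ$.
\end{proof}

Proposition \ref{prop:jumps} shows what an extremal orbit must do when $L$ is near $gN$ and $g\ge3$. It must jump from a small denominator to a large one, and then become small again through cancellation with powers of $g$. The next result builds such orbits, using two denominators alternately. Indices on $r$, $D$, $q$ and $\sigma$ are read modulo $2$.

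\begin{prop}\label{prop:cycle}
Let $r_1,r_2$ be positive integers coprime to $g$ and to each other. Let $D_1,D_2$ be positive divisors of a power of $g$, put $q_j=D_jr_j$, and let $\sigma_1,\sigma_2$ be signs. Suppose that, for $j=1,2$,
\begin{enumerate}
\item[(a)] $q_j$ is admissible and $w_{\sigma_j}(q_j)>0$;
\item[(b)] $g^eD_{j+1}\equiv-\sigma_1\sigma_2D_j\pmod{r_j}$ for some $e\ge0$.
\end{enumerate}
Then
\[
M(g,B)\ge g\cdot\min\bigl(q_2\,w_{\sigma_1}(r_1),\ q_1\,w_{\sigma_2}(r_2)\bigr).
\]
Condition (b) holds automatically if $D_1=D_2$ and $\sigma_1=-\sigma_2$.
\end{prop}

\begin{proof}
Let $M$ be a positive integer less than the stated bound. It suffices to find an irrational $\alpha$ with $g^n\alpha\in K(M)$ for all large $n$.

Since $\gcd(r_j,q_{j+1})=1$, we can choose integers $a_j,s_j$, depending only on $j$ modulo $2$, with $a_{j+1}r_j-s_jq_{j+1}=\sigma_j$. Thus
\begin{equation}\label{eq:farey}
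\frac{a_{j+1}}{q_{j+1}}=\frac{s_j}{r_j}+\tau_j,\qquad\tau_j:=\frac{\sigma_j}{r_jq_{j+1}}.
\end{equation}
Reducing the two defining equations modulo $r_j$ gives
\[
a_j\equiv\sigma_{j+1}r_{j+1}^{-1},\qquad s_j\equiv-\sigma_j(D_{j+1}r_{j+1})^{-1}\pmod{r_j}.
\]
So (b) says that $g^eD_j^{-1}a_j\equiv s_j\pmod{r_j}$. Since $g$ is invertible modulo $r_j$, this congruence has arbitrarily large solutions $e$.

Fix $e_0\ge1$ such that $D_1$ and $D_2$ divide $g^{e_0}$. We can then choose $e_0<e_1<e_2<\cdots$ with
\begin{equation}\label{eq:return}
g^{e_j}\frac{a_j}{q_j}\equiv\frac{s_j}{r_j}\pmod1\qquad(j\ge1).
\end{equation}
Put $n_0=0$ and $n_j=e_1+\dots+e_j$, and define
\[
\eta_j:=\sum_{i\ge j}\tau_i\,g^{n_{j-1}-n_i},\qquad\alpha:=\frac{a_1}{q_1}+\eta_1.
\]
Then $|\eta_j|\le2g^{-e_j}\to0$ and $g^{e_j}\eta_j=\tau_j+\eta_{j+1}$. In particular, for large $j$ the number $\eta_j$ is nonzero and has sign $\sigma_j$. Induction using \eqref{eq:farey} and \eqref{eq:return} gives
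\begin{equation}\label{eq:orbit}
g^{n_{j-1}}\alpha\equiv\frac{a_j}{q_j}+\eta_j\pmod1.
\end{equation}
If $\alpha$ were rational, the $\eta_j$ would have a common denominator. This is impossible, since they tend to $0$ and are eventually nonzero. So $\alpha$ is irrational.

Let $j$ be large and $0\le e<e_j$. By \eqref{eq:orbit},
\[
g^{n_{j-1}+e}\alpha\equiv\frac{g^ea_j}{q_j}+g^e\eta_j\pmod 1,
\]
and $g^e\eta_j$ has sign $\sigma_j$. There are two cases.

If $e<e_0$, then $|g^e\eta_j|\le g^{e_0}|\eta_j|\to0$. By (a) and Lemma \ref{lem:safe}, the point lies in $K(M)$ once $j$ is large.

If $e\ge e_0$, then $g^ea_j/q_j$ is a multiple of $1/r_j$, and $r_j$ is admissible because it divides $q_j$. Moreover, for large $j$,
\[
|g^e\eta_j|\le\frac{|\tau_j+\eta_{j+1}|}g\le\frac1{gr_jq_{j+1}}+\frac{|\eta_{j+1}|}g\le\frac{w_{\sigma_j}(r_j)}{r_jM},
\]
because $M<gq_{j+1}w_{\sigma_j}(r_j)$. Lemma \ref{lem:safe} again puts the point in $K(M)$.

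Every large $n$ has the form $n_{j-1}+e$ with $j$ large and $0\le e<e_j$, so the proof is complete.
\end{proof}

\subsection{Examples}

\begin{exmp}
Take $g=2$, $k=7$ and $B=127$, the block $1111111$. Choose $r_1=3$, $q_1=96$, $r_2=13$, $q_2=104$, and both signs positive. The orbit follows the cycle
\[
\frac{37}{96}\ \longrightarrow\ \frac13\ \dashrightarrow\ \frac{35}{104}\ \longrightarrow\ \frac5{13}\ \dashrightarrow\ \frac{37}{96}.
\]
A solid arrow is multiplication by a power of $2$, and a dashed arrow is a step \eqref{eq:farey}. Proposition \ref{prop:cycle} gives $M(2,7)\ge2\cdot96\cdot\frac{115}{128}=172.5$. The lower bound in \eqref{eq:BB} is $127$.
\end{exmp}

\begin{exmp}\label{ex:middle}
Let $g$ be odd and $B=(N-1)/2$, so that $I_B$ is centered at $\frac12$. We claim that $M(g,B)\le\frac12g^{k+1}$.

Suppose that $L=m(\alpha,B)>N$, since otherwise there is nothing to prove. Let $n$ be a jump, and drop the index $n$. If $q$ were even, then $a$ would be odd and $\frac q2x\equiv\frac12\pm\frac\delta2$ would lie in $I_B$. So $q$ is odd. By symmetry we may assume $y=x-a/q>0$.

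Let $m$ be the least integer with $ma\equiv\frac{q-1}2\pmod q$ and $my>\frac1{2q}-\frac1{2N}$. Then $m\ge1$, and $mx\bmod1\in I_B$ because $qy<1/N$. By minimality and \eqref{eq:jump1},
\[
L\le m\le\frac{1-q/N}{2\delta}+q<\frac{g(N-q)}2+q\le\frac{gN}2.
\]
\end{exmp}

\section{Two infinite families}\label{sec:families}

\subsection{Long blocks in a fixed base}

For $B=N-1$ and $1\le q<N$ we have $w_+(q)=1-q/N$ and $w_-(q)=0$. So every $q<N$ is admissible, but only the positive sign is available. Condition (b) of Proposition \ref{prop:cycle} then asks for $-1$ to be a power of $g$ modulo $r_j$. We meet it with values of the polynomial $X^2-X+1$.

\begin{proof}[Proof of Theorem \ref{thm:long}(1)]
The bound is negative for $k\le3$, so let $k\ge4$. Put $b=\lfloor(k-1)/3\rfloor$. Then $b\ge1$ and $2b+2\le k$. Take $B=N-1$, $\sigma_1=\sigma_2=+1$, and
\[
\begin{aligned}
r_1&=g^{2b}-g^b+1,& D_1&=g^{k-2b},\\
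r_2&=g^{2b+2}-g^{b+1}+1,& D_2&=g^{k-2b-2}.
\end{aligned}
\]
The $r_j$ are odd and coprime to $g$. We have
\[
g^{3b}\equiv-1\pmod{r_1},\qquad g^{3b+3}\equiv-1\pmod{r_2}.
\]
Modulo a common prime factor of $r_1$ and $r_2$ we would get $g^3\equiv1$, and then $1\equiv-1$. So $\gcd(r_1,r_2)=1$. Since the $D_j$ are powers of $g$, the same congruences give (b).

Next, $N(1-g^{-b})<q_j<N$, so (a) holds. Also $r_j<g^{2b+2}$. Proposition \ref{prop:cycle} yields
\[
M(g,B)\ge gN(1-g^{-b})(1-g^{2b+2-k})\ge gN\bigl(1-2g^{(4-k)/3}\bigr),
\]
where we used $(k-3)/3\le b\le(k-1)/3$. This is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}(2)]
Write $L=M(g,k)=gN-\Delta$. By Theorem \ref{thm:main}(1) we have $\Delta\ge2$. We may assume $\Delta<N/4$ and $\eps<1/2$. Choose $\alpha$ and $B$ with $m(\alpha,B)=L$, and apply Proposition \ref{prop:jumps}.

Let $n$ be a jump. Since $g\ge3$, \eqref{eq:jump1} gives $q_n<\Delta$. Part (1) of the proposition then gives
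\[
g\delta_n\le\frac g{gN-3\Delta}\le\frac1{N-\Delta},\qquad
\delta_{n+1}\le\frac1{L-2N}\le\frac1{N-\Delta}.
\]
By \eqref{eq:jump2} we get $N-\Delta\le q_{n+1}+q_n$. Hence $0<N-q_{n+1}<2\Delta$.

Let $n^*$ be the next jump after $n$. Then $q_{n^*}<\Delta$, and $q_{n+1}/q_{n^*}$ divides a power of $g$ by part (2). So the largest divisor of $q_{n+1}$ coprime to $g$ is less than $\Delta$.

Put $d=\gcd(N,q_{n+1})$. Apply Proposition \ref{prop:ridout} to $x=N/d$ and $y=q_{n+1}/d$, with $S$ the set of prime factors of $g$. Here $x'=1$ and $y'<\Delta$, so
\[
\frac{2\Delta^2}d\ge c\Bigl(\frac Nd\Bigr)^{1-\eps}.
\]
Therefore $2\Delta^2\ge cN^{1-\eps}$, which proves the claim.
\end{proof}

\subsection{Single digits in a prime base}

When $N=p$ is prime, no denominator below $N$ can be reduced by cancellation with $g$. The proof of the upper bound suggests taking both denominators near $p/2$. We use consecutive denominators and opposite signs, so that coprimality and condition (b) hold automatically. It remains to find a digit that suits both denominators.

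\begin{proof}[Proof of Theorem \ref{thm:prime}]
The upper bound is in Theorem \ref{thm:main}(1). For the lower bound we may assume that $p$ is large.

Let $n$ be the least integer exceeding $\sqrt p$ with $n\equiv(p+1)/2\pmod2$, and put $h=n^2-p$. Then $1\le h\le4\sqrt p+4$, and $h\equiv0$ or $1\pmod4$. Let $F$ be the least positive integer with $F\equiv h\pmod2$ and $F^2\ge h$. Then $(F-2)^2\le h$, so $F=O(p^{1/4})$. Also
\[
t:=\frac{F^2-h}4\quad\text{is an integer with}\quad0\le t\le F-1.
\]
Since $F\equiv n-p\pmod2$, we can define integers
\[
q:=\frac{p+n-F}2,\qquad B:=q+F-1.
\]
Both are $p/2+O(\sqrt p)$. In particular $B$ is a digit.

We have $4q(q+F)=(p+n)^2-F^2\equiv-4t\pmod p$. It follows that
\[
qB\equiv p-q-t,\qquad(q+1)B\equiv F-1-t\pmod p,
\]
and both right sides lie in $[0,p)$. Therefore
\[
\begin{aligned}
w_+(q)&=\frac{p-q-t}p,& w_-(q)&=\frac tp,\\
w_+(q+1)&=\frac{F-1-t}p,& w_-(q+1)&=\frac{p-q-F+t}p.
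\end{aligned}
\]
So $q$ and $q+1$ are admissible, and both $w_+(q)$ and $w_-(q+1)$ are at least $(p-q-F)/p>0$.

Apply Proposition \ref{prop:cycle} with $D_1=D_2=1$, $r_1=q$, $r_2=q+1$, $\sigma_1=+1$ and $\sigma_2=-1$. It gives
\[
M(p,B)\ge q(p-q-F)=\frac{(p-F)^2-n^2}4=\frac{p^2}4-O(p^{5/4}).\qedhere
\]
\end{proof}

\begin{exmp}
For $p=101$ the construction gives $n=11$, $F=6$, $t=4$, $q=53$ and $B=58$. The bound of Proposition \ref{prop:cycle} is $\min(54\cdot44,\ 53\cdot46)$. Thus
\[
2376\le M(101,1)\le2677.
\]
The range given by \eqref{eq:BB} is $100\le M(101,1)<20402$.
\end{exmp}

\section{Applications to general bases and blocks}\label{sec:applications}

\subsection{Counting exceptional blocks}

We now use opposite signs and $D_1=D_2$ in an arbitrary base. We take the $r_j$ to be primes, which makes them coprime. The remaining conditions say that certain fractional parts fall in prescribed intervals, and we show that this can be arranged for all but a few blocks.

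\begin{proof}[Proof of Theorem \ref{thm:exc}]
After rescaling $\eps$ and enlarging $C$, it suffices to prove the following, for a small absolute constant $\eps_0$:
\begin{quote}
If $0<\eps\le\eps_0$, then all but $O(\ell\eps^{-17})$ blocks satisfy $M(g,B)\ge(1-6\eps)\kappa gN$.
\end{quote}
There are only $N$ blocks, so we may assume that
\begin{equation}\label{eq:range}
N\ge\ell\eps^{-17}.
\end{equation}

\emph{Step 1: a set of primes.}
Let $H=\lceil8C_0\eps^{-2}\rceil$. If $N$ is composite, let $D$ be the least power of $\ell$ exceeding $H$, and put $\theta=1$. If $N$ is prime, put $D=1$ and $\theta=\frac12$. In both cases $D\le\ell H$. Let $R=N/D$. By \eqref{eq:range} and $\ell\le\sqrt N$,
\[
R\gg\frac{\eps^2N}\ell\ge\max\Bigl(\eps^{-15},\ (N/\ell)^{15/17}\Bigr)\ge\max\bigl(\eps^{-15},\ N^{15/34}\bigr).
\]

Let $P$ be the set of primes $r\nmid g$ with
\[
(\theta-2\eps)R<r\le(\theta-\eps)R.
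\]
This interval has length $\eps R\gg R^{14/15}$. If $\eps_0$ is small, at most two of its primes divide $g$, since the product of three would exceed $N$. Proposition \ref{prop:facts}(2) therefore gives $|P|\gg\eps R/\log R$.

\emph{Step 2: equidistribution.}
For $r\in P$ define
\[
z_r(B)=\begin{cases}\bigl(w_+(r),\ w_+(Dr)\bigr)&\text{if $N$ is composite},\\ w_+(r)&\text{if $N$ is prime}.\end{cases}
\]
For a frequency $h$ with $0<\|h\|_\infty\le H$ we have $\mathrm{e}(h\cdot z_r(B))=\mathrm{e}(n_hrB/N)$. Here $n_h=h_1+Dh_2$ in the composite case and $n_h=h$ in the prime case. In the composite case $D>H$, so in both cases $0<|n_h|\le2HD$. Put
\[
S_h(B)=\frac1{|P|}\sum_{r\in P}\mathrm{e}\Bigl(\frac{n_hrB}N\Bigr),\qquad d=\gcd(n_h,N)\le2HD.
\]

By orthogonality, $\sum_B|S_h(B)|^4$ equals $N|P|^{-4}$ times the number of quadruples $(p_1,\dots,p_4)\in P^4$ for which $p_1+p_2-p_3-p_4$ is a multiple of $N/d$. The interval $[-2R,2R]$ contains at most $1+4Rd/N\le1+8H$ such multiples. By the Cauchy--Schwarz inequality, no value of $p_1+p_2-p_3-p_4$ occurs more often than the value $0$. Proposition \ref{prop:facts}(3) then gives
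\[
\sum_{B=0}^{N-1}|S_h(B)|^4\ll\frac{NHR^3}{(\eps R)^4}=DH\eps^{-4}\ll\ell\eps^{-8}.
\]

Let $T(B)=\sum_h|S_h(B)|/\rho(h)$, summed over $0<\|h\|_\infty\le H$. Since $\sum_h1/\rho(h)\ll(\log H)^2$, Minkowski's inequality gives
\[
\sum_BT(B)^4\ll\ell\eps^{-8}(\log H)^8.
\]
The number of blocks with $C_0T(B)\ge\eps^2/8$ is therefore
\[
\ll\ell\eps^{-16}(\log H)^8\ll\ell\eps^{-17}.
\]
Fix any other block $B$. By Proposition \ref{prop:facts}(1), the points $z_r(B)$ have discrepancy less than $\eps^2/4$. So every box of volume at least $\eps^2/4$ contains one of them.

\emph{Step 3: the case of composite $N$.}
There are primes $r_1,r_2\in P$ such that, with $q_j=Dr_j$,
\[
w_+(r_1)\in[1-\eps,\,1-\tfrac\eps2),\qquad w_+(r_2),\ w_+(q_1),\ w_+(q_2)\in[\tfrac\eps2,\,\eps).
\]
These conditions force $r_1\ne r_2$. We have $(1-2\eps)N<q_j\le(1-\eps)N$, so both $w_+(q_j)$ and $w_-(q_j)$ are positive. Also $r_2/N<1/D<\eps$, so $w_-(r_2)>1-2\eps$.

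Proposition \ref{prop:cycle}, with $D_1=D_2=D$, $\sigma_1=+1$ and $\sigma_2=-1$, now gives
\[
M(g,B)\ge gN(1-2\eps)^2\ge(1-4\eps)gN.
\]

\emph{Step 4: the case $N=p$ prime.}
There are distinct primes $r_1,r_2\in P$ with
\[
w_+(r_1)\in[\tfrac12-\eps,\,\tfrac12-\tfrac\eps2),\qquad w_+(r_2)\in[\tfrac\eps2,\,\eps).
\]
Since $(\frac12-2\eps)p<r_j\le(\frac12-\eps)p$, we have $w_-(r_1)>0$ and $w_-(r_2)>\frac12$.

Proposition \ref{prop:cycle}, with $D_1=D_2=1$ and the same signs as in Step 3, gives
\[
M(p,B)\ge p^2\bigl(\tfrac12-2\eps\bigr)\bigl(\tfrac12-\eps\bigr)\ge(1-6\eps)\frac{p^2}4.\qedhere
\]
\end{proof}

\subsection{The asymptotic formula}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Part (1) gives $M(g,k)\le\kappa gN(1+O(1/N))$. For the lower bound, put $\eps=(2C\ell/N)^{1/17}$, with $C$ as in Theorem \ref{thm:exc}. Since $\ell\le\sqrt N$, we have $\eps\ll N^{-1/34}$.

If $\eps\ge1$, the inequality $M(g,k)\ge(1-\eps)\kappa gN$ is trivial. If $\eps<1$, Theorem \ref{thm:exc} shows that at most $N/2$ blocks fail to satisfy $M(g,B)\ge(1-\eps)\kappa gN$. Some block therefore satisfies it, and the formula follows.
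\end{proof}

\end{document}
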